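\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{S}}

\title{Bott vanishing and algebraic hyperbolicity}
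\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which birational classes contain a variety satisfying Bott vanishing. We prove that every image of such a variety contains a subvariety of bounded canonical slope. Conversely, a variety of Picard number one and dimension at least three has a model satisfying Bott vanishing as soon as it contains one curve of small genus relative to its degree. In particular, a very general hypersurface of dimension $n\ge 3$ and degree $d$ has such a model if $d\le 2n-1$, and has none if $d\ge 2n+4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bott showed that on projective space one has
\[
H^q(X,\Omega^p_X\otimes A)=0\qquad\text{for all } q>0,\ p\ge 0 \text{ and all ample line bundles } A,
\]
and a smooth projective variety $X$ with this property is said to satisfy \emph{Bott vanishing}. Toric varieties do, by Danilov and Steenbrink, as do abelian varieties. Answering a question from \cite{AWZ}, Totaro added the quintic del Pezzo surface to the list, and he also treated K3 surfaces and Fano threefolds \cite{Tot1,Tot2}; see \cite{Tor} for examples in higher dimension. At the beginning of \cite{Tot1} he asks what the property means, and observes that it has no clear interpretation in terms of the classification of varieties. We take up the birational form of this problem.

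\begin{question}\label{q:main}
Which varieties are birational to a smooth projective variety satisfying Bott vanishing?
\end{question}

The usual obstructions do not help here. A Fano manifold with Bott vanishing is rigid, and a manifold with ample canonical class never satisfies it, but both hypotheses can be destroyed by blowing up.

We show that the question is governed by a quantitative form of algebraic hyperbolicity. Let $H$ be an ample line bundle on a projective variety $Y$. For a positive-dimensional subvariety $W\subseteq Y$ with resolution $\widetilde W$, we define the \emph{canonical slope}
\[
s(W)=\sup\{\,t\in\RR \mid K_{\widetilde W}-tH \text{ is pseudoeffective}\,\}.
\]
This does not depend on the resolution. For a curve of geometric genus $g$ it is the ratio $(2g-2)/(H\cdot W)$ which appears in Demailly's definition of algebraic hyperbolicity \cite{Dem}. Our main result is the following obstruction.

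\begin{thmA}[See Section \ref{sec:obstruction}]
Let $Y$ be a projective variety of dimension $n\ge1$, let $H$ be an ample line bundle on $Y$, and let $m\ge 1$ be such that $mH$ is globally generated. If there is a dominant rational map to $Y$ from a variety satisfying Bott vanishing, then $Y$ contains a positive-dimensional subvariety $W$ with
\[
s(W)\le 2+2m(n-1).
\]
\end{thmA}

To prove it, we subtract multiples of $H$ from an ample class until we reach the boundary of the nef cone. The boundary class has volume zero on some subvariety, and Bott vanishing for the line bundles just inside the cone bounds the canonical class of that subvariety.

In the other direction, a single curve of small slope is enough in Picard number one.

\begin{thmB}[See Section \ref{sec:models}]
Let $Y$ be a smooth projective variety of dimension at least three whose Picard group is generated, up to numerical equivalence, by an ample class $H$. If $Y$ contains a curve $\Gamma$, possibly singular, with $s(\Gamma)<1$, then there is a birational morphism $X\to Y$ such that $X$ satisfies Bott vanishing.
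\end{thmB}

Here we blow up a curve which meets $\Gamma$ in far more points than the degree of its equations would suggest. The strict transform of $\Gamma$ becomes extremal, and it forces every ample line bundle to be so positive elsewhere that all higher cohomology comes from a neighbourhood of $\Gamma$. The curve $\Gamma$ may have any genus, and in Section \ref{sec:examples} we give examples where $Y$ is Kobayashi hyperbolic.

For hypersurfaces the two results almost meet.

\begin{thmC}
Let $Y\subset\PP^{n+1}$ be a very general hypersurface of degree $d$ and dimension $n\ge 3$.
\begin{enumerate}[$(i)$]
\item If $d\le 2n-1$, then $Y$ is birational to a variety satisfying Bott vanishing.
\item If $d\ge 2n+4$, then no variety satisfying Bott vanishing, of any dimension, admits a dominant rational map to $Y$.
\end{enumerate}
\end{thmC}

Kawakami and Totaro \cite{KT} proved that the hypersurface itself fails Bott vanishing for every $d\ge 2$. Part $(ii)$ extends this failure to all varieties dominating $Y$, and part $(i)$ shows that the bound on $d$ cannot be lowered by more than four. Thus the change takes place near the degree at which lines disappear, far beyond the degree $n+2$ at which the Kodaira dimension changes.

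We do not obtain a complete answer to Question \ref{q:main}. The constants in Theorems A and B differ, the subvariety in Theorem A need not be a curve, and the four degrees $2n\le d\le 2n+3$ remain undecided.

\medskip
\noindent\textbf{Notation.} The ground field is $\mathbb C$, and varieties are integral. We use additive and multiplicative notation for line bundles interchangeably, and often omit pullbacks. For a coherent sheaf $\cF$, the scheme $\PP(\cF)$ parameterises rank one quotients. A variety said to satisfy Bott vanishing is always smooth and projective.

\section{Preliminaries}

\subsection{Positivity results}
We use four standard theorems. The first is usually stated for an integral ample class, and the version below follows because a large multiple of $B$ exceeds any given class by a nef one.

\begin{theorem}[Fujita; {\cite[Theorem 1.4.35]{Laz}}]\label{fujita}
Let $\cF$ be a coherent sheaf and $B$ an ample $\RR$-divisor on a projective scheme. There is a constant $c$ such that $H^i(\cF\otimes M)=0$ for all $i>0$ and all line bundles $M$ with $M-cB$ nef.
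\end{theorem}

\begin{theorem}[Campana--Peternell \cite{CP}]\label{nakai}
An $\RR$-divisor $N$ on a projective scheme is ample if $N^{\dim V}\cdot V>0$ for every positive-dimensional subvariety $V$.
\end{theorem}

\begin{theorem}[Sommese; {\cite[Theorem 7.1.1]{Laz}}]\label{sommese}
Let $P$ be a smooth projective variety and $Y\subset P$ the zero scheme of a section of an ample vector bundle. If $Y$ is smooth of the expected dimension $n$, then $H^i(P,\mathbb Z)\to H^i(Y,\mathbb Z)$ is an isomorphism for $i<n$. In particular, if $n\ge 3$, then $Y$ is connected and $\Pic(P)\simeq\Pic(Y)$.
\end{theorem}

\begin{theorem}[Viehweg, Campana, Berndtsson--P\u{a}un; see \cite{BP}]\label{weakpos}
Let $V\to W$ be a surjective morphism of smooth projective varieties with connected fibres, and let $\Delta$ be an effective $\QQ$-divisor with $(V,\Delta)$ klt. If $K_V+\Delta$ is big on a general fibre, then $K_{V/W}+\Delta$ is pseudoeffective.
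\end{theorem}

\subsection{Forms on the blow-up of a curve}
Let $Y$ be smooth of dimension $n\ge 3$, let $C\subset Y$ be a smooth curve with ideal sheaf $I$, and let $\sigma:X\to Y$ be the blow-up of $C$, with exceptional divisor $E$. Fix $0\le p\le n$ and put
\[
\cF_b=\sigma_*\bigl(\Omega^p_X(-bE)\bigr)\subseteq\Omega^p_Y .
\]
Whether a form belongs to $\cF_b$ can be tested at the generic point of $C$. Part $(1)$ of the next lemma appears in \cite{Tot2}.

\begin{lemma}\label{blowup}
Let $b\ge 1$.
\begin{enumerate}[$(1)$]
\item $R^q\sigma_*(\Omega^p_X(-bE))=0$ for $q>0$.
\item $\cF_{b+n}\subseteq I^b\Omega^p_Y\subseteq\cF_b$.
\item If $I/I^2\simeq L^{\oplus(n-1)}$ for a line bundle $L$ on $C$, then $\cF_b/\cF_{b+1}$ is an iterated extension of line bundles of the form $L^j$ and $L^j\otimes\omega_C$, with $j\in\{b,b+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\Omega^1_X|_E$ has a filtration with quotients $\OO_E(1)$, $\sigma^*\omega_C$ and $\Omega^1_{E/C}$. So $\Omega^p_X(-bE)|_E$ has a filtration with quotients of the form $\Omega^r_{E/C}(j)$ and $\Omega^r_{E/C}(j)\otimes\sigma^*\omega_C$, with $j\in\{b,b+1\}$. These have no higher direct images, by Bott vanishing on $\PP^{n-2}$. Now $(1)$ holds for $b\gg0$ by Serre vanishing, and follows for all $b\ge1$ by descending induction. Consequently $\cF_b/\cF_{b+1}=\sigma_*(\Omega^p_X(-bE)|_E)$. In the situation of $(3)$ we have $E=C\times\PP^{n-2}$ and $\OO_E(1)=L\boxtimes\OO(1)$, which gives the claim.

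The second inclusion in $(2)$ is clear. The cokernel of $\sigma^*\Omega^1_Y\to\Omega^1_X$ is $\Omega^1_{E/C}$, so $\Omega^1_X(-E)\subseteq\sigma^*\Omega^1_Y$ and hence $\Omega^p_X(-nE)\subseteq\sigma^*\Omega^p_Y$. As $\sigma_*\OO_X(-bE)=I^b$, the first inclusion follows.
\end{proof}

\subsection{Ein's bound}
The following estimate is due to Ein \cite{Ein}; see also \cite{Voi}. We recall the argument, since we need it for singular subvarieties and with a twist.

\begin{theorem}[Ein]\label{ein}
Let $Y\subset\PP^{r+1}$ be a very general hypersurface of degree $d$, and let $H=\OO_Y(1)$. Every subvariety $W\subseteq Y$ of dimension $w\ge1$ satisfies $s(W)\ge d-2r-2+w$.
\end{theorem}

\begin{proof}
Let $B$ be the space of forms of degree $d$ and $\mathcal Y\subset\PP^{r+1}\times B$ the universal hypersurface. The bundle $T_{\mathcal Y}|_Y$ is an extension of $T_{\PP^{r+1}}|_Y$ by $M_d|_Y$, where $M_d$ is the kernel of $B\otimes\OO\to\OO(d)$. The syzygies among the monomials of degree $d$ are generated by linear ones, so $M_d(1)$ is globally generated. Thus $T_{\mathcal Y}|_Y\otimes H$ is nef.

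Since $Y$ is very general, $\widetilde W\to Y$ can be taken to be a fibre of a map from a smooth family to $\mathcal Y$, after an \'etale base change of $B$. The normal sheaf $\cN=\operatorname{coker}(T_{\widetilde W}\to T_Y|_{\widetilde W})$ is therefore a quotient of $T_{\mathcal Y}|_{\widetilde W}$, and $c_1(\cN\otimes H)$ is pseudoeffective. This class equals $K_{\widetilde W}-(d-r-2)H+(r-w)H$.
\end{proof}

\section{The obstruction from the nef cone}\label{sec:obstruction}

We first need a vanishing statement for a nef class which is ample along one divisor. Results of this type were proved by K\"uronya \cite{Kur}.

\begin{lemma}\label{oneample}
Let $X$ be a projective scheme, $N$ a nef $\RR$-divisor and $H$ a nef line bundle with $N+H$ ample. Suppose that $N$ is ample on the zero scheme $D$ of a section of $mH$, for some $m\ge1$. Then for every coherent sheaf $\cF$ there is a $b_0$ such that
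\[
H^i(X,\cF\otimes M)=0\qquad (i\ge 2)
\]
for all line bundles $M\equiv bN+cH$ with $b\ge b_0$ and $c\ge0$.
\end{lemma}

\begin{proof}
The kernel and cokernel of the multiplication map $\cF\to\cF(mH)$ are $\OO_D$-modules. By Theorem \ref{fujita} on $D$, their twists by $M$ have no higher cohomology once $b$ is large, uniformly in $c\ge 0$. So $H^i(\cF\otimes M)\to H^i(\cF\otimes M(mH))$ is injective for $i\ge2$. By iterating this we may assume that $c$ is large as well. We conclude by Theorem \ref{fujita} on $X$, applied with $B=N+H$.
\end{proof}

We now prove a more precise form of Theorem A, which records where $W$ is found. Only the case $p=0$ of Bott vanishing is used.

\begin{theorem}\label{obstruction}
Let $X$ be a smooth projective variety on which no ample line bundle has higher cohomology, and let $f:X\to Y$ be a surjective morphism to a projective variety of dimension $n\ge1$. Let $H$ be ample on $Y$ with $mH$ globally generated, and let $D_1,\dots,D_n\in|mH|$ be general. Then there are an integer $1\le q\le n$ and a positive-dimensional subvariety $W\subseteq D_1\cap\dots\cap D_{q-1}$ such that
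\[
s(W)\le 2+2m(q-1).
\]
\end{theorem}

\begin{proof}
Fix an ample line bundle $A$ on $X$, and let $\tau>0$ be the real number for which $N=A-\tau H$ is nef but not ample. Then $bN+cH$ is ample for all $b,c>0$. By Bertini, $X_j=f^{-1}(D_1\cap\dots\cap D_j)$ is smooth of codimension $j$. The class $N$ is not ample on $X_0=X$, and it is ample on $X_n$, where $H$ is trivial. Let $q$ be the least index such that $N$ is ample on $X_q$.

By Theorem \ref{nakai} there is a subvariety $V\subseteq X_{q-1}$ of dimension $v\ge1$ with $N^v\cdot V=0$. We take $v$ minimal. Then $N^{v-1}$ has positive degree on every nonzero effective divisor of $V$, and hence on the ample class $N+H$. Therefore
\begin{equation}\label{positive}
N^{v-1}\cdot H\cdot V>0 .
\end{equation}
In particular $W=f(V)$ is not a point. We will bound its canonical slope.

Put $c_0=1+m(q-1)$. For each integer $b>0$, choose the integer $a$ so that $c=a+b\tau$ lies in $(c_0-1,c_0]$, and set
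\[
M=bA+aH\equiv bN+cH .
\]
The line bundles $M-jmH$ with $0\le j\le q-1$ are ample, so the Koszul resolution of $\OO_{X_{q-1}}$ gives $H^i(X_{q-1},M)=0$ for $i>0$. Apply Lemma \ref{oneample} on $X_{q-1}$, with $D=X_q$, to the ideal sheaf of $V$. For $b\gg0$ we obtain $H^i(V,M)=0$ for all $i>0$, and so
\begin{equation}\label{chi}
\chi(V,M)\ge0 .
\end{equation}

Choose a resolution $\mu:\widetilde V\to V$ together with morphisms of smooth projective varieties $\widetilde V\to W'\to\widetilde W$ lifting $V\to W$, where the first has connected fibres, the second is generically finite, and $\widetilde W$ is a resolution of $W$. Let $\gamma$ be the curve class $N^{v-1}$ on $\widetilde V$. It is nonnegative on pseudoeffective divisors, and $N\cdot\gamma=0$.

The sheaves $R^i\mu_*\OO_{\widetilde V}$ with $i>0$ are supported in codimension at least two. The sheaf $\mu_*\OO_{\widetilde V}/\OO_V$ is supported in codimension at least one, and as $M$ is ample, its contribution to the Euler characteristic is nonnegative up to $O(b^{v-2})$. Since $c$ is bounded and $N^v\cdot V=0$, Riemann--Roch gives
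\[
\chi(V,M)\le\chi(\widetilde V,M)+O(b^{v-2})
=\frac{b^{v-1}}{(v-1)!}\Bigl(cH-\frac12K_{\widetilde V}\Bigr)\cdot\gamma+O(b^{v-2}),
\]
with no error terms if $v=1$. Comparing with \eqref{chi} and letting $b\to\infty$, we find
\begin{equation}\label{KV}
K_{\widetilde V}\cdot\gamma\le 2c_0\,H\cdot\gamma .
\end{equation}

It remains to pass from $V$ to $W$. On a general fibre of $\widetilde V\to W'$ we have $N\equiv A$, which is big there. So $K_{\widetilde V}+lN$ is big on such a fibre for some $l>0$. Let $\epsilon$ be a small ample class on $\widetilde V$ such that the ample class $lN+\epsilon$ is rational, and represent $lN+\epsilon$ by a general effective $\QQ$-divisor with small coefficients. By Theorem \ref{weakpos}, $K_{\widetilde V/W'}+lN+\epsilon$ is pseudoeffective. Intersecting with $\gamma$ and letting $\epsilon\to 0$ gives $K_{\widetilde V/W'}\cdot\gamma\ge0$. As $K_{W'/\widetilde W}$ is effective, \eqref{KV} yields
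\[
K_{\widetilde W}\cdot\gamma\le 2c_0\,H\cdot\gamma .
\]
If $K_{\widetilde W}-tH$ is pseudoeffective, then so is its pullback to $\widetilde V$, and \eqref{positive} shows that $t\le 2c_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $Y$ contains a rational curve, that curve has negative slope. Otherwise every rational map from a smooth variety to $Y$ is a morphism, and Theorem \ref{obstruction} applies.
\end{proof}

\section{Models satisfying Bott vanishing}\label{sec:models}

Throughout this section $Y$ is a smooth projective variety of dimension $n\ge3$. For a curve $\Gamma\subset Y$ of geometric genus $g$, let $e(\Gamma)$ be the positive generator of the group $\{M\cdot\Gamma\mid M\in\Pic(Y)\}$. We call $\Gamma$ \emph{admissible} if $e(\Gamma)>2g-2$. Rational curves are admissible, and so is the curve in Theorem B. An \emph{admissible system} is a finite set of admissible curves $\Gamma_i$ spanning $\NE(Y)$. We write $Z$ for their reduced union and $e_i=e(\Gamma_i)$. Theorem B is a special case of the following statement, which is better suited to induction.

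\begin{theorem}\label{models}
If $Y$ has an admissible system, then there is a birational morphism $X\to Y$ such that $X$ satisfies Bott vanishing.
\end{theorem}

This follows by applying Lemmas \ref{resolve} and \ref{negative} and Proposition \ref{secant} in turn.

\subsection{Improving the extremal curves}
We cannot resolve $Z$ by blowing up points, since we would lose control of the cone of curves. Instead we cut out birational models by ample divisors in a projective bundle. Models of this kind, inside the projectivised cotangent bundle of a surface, are used in \cite{GO}.

\begin{lemma}\label{resolve}
If $Y$ has an admissible system, then some smooth projective birational model $Y_1\to Y$ has an admissible system whose union is smooth.
\end{lemma}

\begin{proof}
Let $\delta(Z)$ be the colength of $\OO_Z$ in its normalisation. Given a singular point $z\in Z$, we construct a model on which $\delta$ is smaller.

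Choose local functions $x_1,x_2$ at $z$ which are linearly independent in $\mathfrak m_{Z,z}/\mathfrak m_{Z,z}^2$ and vanish on no component of $Z$. Let $\cL\subset\OO_Z$ be the ideal of a finite subscheme which is defined by $(x_1,x_2)$ at $z$ and otherwise consists of reduced smooth points of $Z$. On the normalisation of $\Gamma_i$ it generates an ideal of some degree $-N_i\le0$. We choose the smooth points so that $e_i$ divides $N_i$.

The sheaf $\cL$ is Cohen--Macaulay of dimension one. Hence so is $\cL'=\mathcal Ext^{n-1}(\cL,\OO_Y)$, and $\mathcal Ext^{n-1}(\cL',\OO_Y)=\cL$. Take a locally free resolution
\[
0\to V^\vee\to P_{n-2}\to\dots\to P_0\to\cL'\to0
\]
in which the $P_j^\vee$ are globally generated. Dualising gives an exact sequence $P_{n-2}^\vee\to V\to\cL\to0$. So the base locus of $\zeta=\OO_{\PP(V)}(1)$ lies in $\PP(\cL)$. As a set, $\PP(\cL)$ consists of a line over $z$ and of birational lifts $\widetilde\Gamma_i$ of the $\Gamma_i$, and $\zeta\cdot\widetilde\Gamma_i=-N_i$.

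These curves span $\NE(\PP(V))$. Indeed, suppose that $M+b\zeta$ is nonnegative on them, where $M$ is a class on $Y$. Then $b\ge0$ and $M\cdot\Gamma_i\ge bN_i\ge0$, so $M$ is nef. Thus $M+b\zeta$ is also nonnegative on every curve not contained in $\PP(\cL)$.

Let $r$ be the rank of $V$, let $\cK=\ker(V\to\cL)$, and let $H$ be sufficiently ample on $Y$. General sections $s_1,\dots,s_{r-1}$ of $\cK\otimes H$ define members of the ample system $|\zeta+H|$. Their intersection $Y_1$ contains $\PP(\cL)$. We check that it is smooth of dimension $n$.
\begin{enumerate}[(a)]
\item Away from $\PP(\cL)$ this is Bertini's theorem.
\item Over the smooth locus of $Z$, the scheme $\PP(\cL)$ is a smooth curve. Its twisted conormal bundle has rank $n+r-2$ and is generated by sections of $\cK\otimes H$, so $r-1$ general sections are everywhere independent in it.
\item At a point $y\ne z$ of $Z$, the image of $\cK$ in the fibre $V(y)$ has dimension $r-1$. So the $s_j$ are independent in $V(y)$ at the singular points $y\neq z$, and at a general point of each $\Gamma_i$. Near these points $Y_1\to Y$ is an isomorphism.
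\item Near $z$, choose a basis $v_1,\dots,v_r$ of $V$ which maps to $x_1,x_2,0,\dots,0$. Smoothness along the fibre over $z$ is an open condition on the $s_j$. It holds when they agree to high order with $x_2v_1-x_1v_2,v_3,\dots,v_r$, which define the blow-up of $\{x_1=x_2=0\}$.
\end{enumerate}
By Theorem \ref{sommese}, $Y_1$ is connected and $\Pic(Y_1)=\Pic(Y)\oplus\mathbb Z\zeta$. It is birational to $Y$ by (c). Since $e_i$ divides $N_i$, the curves $\widetilde\Gamma_i$ are admissible in $Y_1$.

The locus where the $s_j$ are dependent in $V$ contains $z$, has codimension at most two there, and meets $Z$ in a finite set. As $n\ge3$, it contains a point outside $Z$. So $Y_1$ contains a line $\ell$ in a fibre of $\PP(V)$ which is disjoint from $\widetilde Z=\bigcup\widetilde\Gamma_i$. The curves $\widetilde\Gamma_i$ and $\ell$ span $\NE(\PP(V))$, hence also $\NE(Y_1)$. Finally, $\widetilde Z\to Z$ is finite and birational, and it is not an isomorphism because the non-principal ideal $\cL_z$ becomes invertible on $\widetilde Z$. Thus $\delta(\widetilde Z\sqcup\ell)<\delta(Z)$.
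\end{proof}

\begin{lemma}\label{negative}
If $Y$ has an admissible system with smooth union, then some smooth projective birational model $Y_1\to Y$ has an admissible system whose union is smooth with nef conormal bundle.
\end{lemma}

\begin{proof}
Let $\cN$ be the normal bundle of $Z$, let $H$ be sufficiently ample, and let $s_1$ be a general section of $I_Z\otimes H$. Its derivative is a general homomorphism $\cN\to H|_Z$. This is surjective, as $\cN$ has rank at least two. Hence the divisor $D_1=\{s_1=0\}$ is smooth.

The subbundles $S\subseteq\cN|_{\Gamma_i}$ of positive degree form a bounded family. For $H$ sufficiently ample, vanishing on any one of them imposes more conditions on a homomorphism $\cN|_{\Gamma_i}\to H|_{\Gamma_i}$ than the dimension of this family. So the kernel of $ds_1$ contains no such $S$, which means that the conormal bundle of $Z$ in $D_1$ is nef.

Let $s_2$ be a general section of $H$, and let $Y_1\subset Y\times\PP^1$ be the blow-up of $\{s_1=s_2=0\}$. This is a smooth ample divisor, so $\Pic(Y_1)=\Pic(Y\times\PP^1)$. One fibre of $Y_1\to\PP^1$ is a copy of $D_1$, and the copy of $Z$ inside it has nef conormal bundle in $Y_1$. An exceptional line $\ell$ over a point outside $Z$ has conormal bundle $\OO^{\oplus(n-2)}\oplus\OO(1)$. The components of $Z\sqcup\ell$ are admissible in $Y_1$ and span $\NE(Y\times\PP^1)$, so they form the required system.
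\end{proof}

\subsection{Blowing up a highly secant curve}
It is well known that secant curves bound the nef cone of a blow-up; see for instance \cite{CEL}. We arrange for this bound to be much stronger than all the others.

\begin{proposition}\label{secant}
Suppose that $Y$ has an admissible system whose union $Z$ is smooth with nef conormal bundle. Then there is a smooth curve $C\subset Y$ whose blow-up satisfies Bott vanishing.
\end{proposition}

\begin{proof}
Let $\beta:Y'\to Y$ be the blow-up of $Z$, with exceptional divisor $G=\sum G_i$. Choose an ample $H$ on $Y$ so that $D=H-G$ is very ample. Let $k$ be a positive multiple of all the $e_i$, to be taken large, and let $C'\subset Y'$ be the intersection of $n-1$ general members of $|kD|$.

The curve $C'$ is smooth, irreducible and transverse to $G$. It meets each fibre of $G\to Z$ at most once, because pairs of distinct points in a common fibre depend on $2n-3$ parameters and impose $2n-2$ conditions. So $\beta$ maps $C'$ isomorphically onto a curve $C\subset Y$, and $S_i=C\cap\Gamma_i$ is reduced of length
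\[
N_i=k^{n-1}\,D^{n-1}\cdot G_i .
\]
Fix $p$. We write $\cF_b\subseteq\Omega^p_Y$ and $\cF'_b\subseteq\Omega^p_{Y'}$ for the sheaves of Lemma \ref{blowup} associated with $C$ and $C'$.

We first claim that there is an integer $c>0$, independent of $k$ and $p$, such that for all $b\ge1$ and all line bundles $P$ on $Y'$,
\begin{equation}\label{upstairs}
P-(b+c)kD \text{ nef}\quad\Longrightarrow\quad H^q(Y',\cF'_b\otimes P)=0 \text{ for all } q>0 .
\end{equation}
Since $C'$ is a complete intersection, $I_{C'}^b$ has a resolution whose terms are sums of the line bundles $\OO(-(b+i)kD)$ with $0\le i\le n-2$ (see \cite{BE}). By Theorem \ref{fujita}, $I_{C'}^b\Omega^p_{Y'}\otimes P$ has no higher cohomology if $c$ is large. By Lemma \ref{blowup}, the sheaf $\cF'_b/I_{C'}^b\Omega^p_{Y'}$ is a quotient of $\cF'_b/\cF'_{b+n}$, which is an iterated extension of line bundles $\OO_{C'}(-jkD)$ and $\omega_{C'}(-jkD)$ with $j\le b+n$. We have $\omega_{C'}=(K_{Y'}+(n-1)kD)|_{C'}$. So the twists of these line bundles by $P$ are nonspecial as soon as $c\ge 2n$ and $(c-2n)D-K_{Y'}$ is nef. This proves \eqref{upstairs}.

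Put $\eta=\min_i\,(D^{n-1}\cdot G_i)/(H\cdot\Gamma_i)>0$. As $n\ge3$, we can fix $k$ with $\eta k^{n-2}\ge1+c$. Let $X$ be the blow-up of $C$, with exceptional divisor $E$, and let $A=M-bE$ be an ample line bundle on $X$, where $M\in\Pic(Y)$. Then $b\ge1$, and by Lemma \ref{blowup} we must show that $\cF_b\otimes M$ has no higher cohomology.

The degree of $A$ on the strict transform of $\Gamma_i$ is $M\cdot\Gamma_i-bN_i$. This is a positive multiple of $e_i$, so
\begin{equation}\label{degree}
M\cdot\Gamma_i-bN_i>\max\{0,\,2g(\Gamma_i)-2\}.
\end{equation}
Set $j=(b+c)k$. Our choice of $k$ gives $bN_i\ge jH\cdot\Gamma_i$. Since the $\Gamma_i$ span $\NE(Y)$, the class $M-jH$ is nef. Hence \eqref{upstairs} applies to $P=M+aH-jG$ for every $a\ge0$. Taking $a\gg0$ shows that $\cF'_b(-jG)$ has no higher direct images under $\beta$. Taking $a=0$ then shows that
\[
H^q(Y,\cG\otimes M)=0\ \text{ for } q>0,\qquad\text{where }\ \cG=\beta_*\bigl(\cF'_b(-jG)\bigr).
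\]

The sheaf $\cG$ is contained in $\beta_*\Omega^p_{Y'}=\Omega^p_Y$ and agrees with $\cF_b$ outside $Z$, in particular at the generic point of $C$. So $\cG\subseteq\cF_b$, and the quotient is supported on the curve $Z$. It remains to prove that $H^1((\cF_b/\cG)\otimes M)=0$.

Let $\cN^\vee$ be the conormal bundle of $Z$. The graded pieces of the $I_Z$-adic filtration on $\cF_b/\cG$ are quotients of the sheaves $\cF_b|_Z\otimes\Sym^l\cN^\vee$. The map $\cF_b|_{\Gamma_i}\to\Omega^p_Y|_{\Gamma_i}$ has kernel of finite length, and its image contains $\Omega^p_Y|_{\Gamma_i}(-bS_i)$ by Lemma \ref{blowup}$(2)$. It therefore suffices to show that
\[
H^1\bigl(\Gamma_i,\ \Omega^p_Y\otimes\Sym^l\cN^\vee\otimes M(-bS_i)\bigr)=0\qquad (l\ge0).
\]
The bundle $\Omega^p_Y|_{\Gamma_i}$ is an extension of $\Lambda^{p-1}\cN^\vee\otimes\omega_{\Gamma_i}$ by $\Lambda^p\cN^\vee$. As $\cN^\vee$ is nef, \eqref{degree} shows that each of the two resulting pieces is the tensor product of $\omega_{\Gamma_i}$ with an ample bundle. Its $H^1$ vanishes by Serre duality.
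\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Hypersurfaces in $\PP^{n+1}$}

\begin{proof}[Proof of Theorem C]
If $d\le 2n-1$, then $Y$ contains a line. Its Picard group is generated by $\OO_Y(1)$, so Theorem B applies.

Now let $d\ge2n+4$, and suppose that $X\dashrightarrow Y$ is dominant, where $X$ satisfies Bott vanishing. By Theorem \ref{ein} there is no rational curve on $Y$, so the map is a morphism. Apply Theorem \ref{obstruction} with $m=1$ and with very general hyperplane sections $D_j$. The subvariety $W$ lies in $D_1\cap\dots\cap D_{q-1}$, which is a very general hypersurface of degree $d$ and dimension $n-q+1$. Together with Theorem \ref{ein}, this gives
\[
d-2(n-q+1)-1\le s(W)\le 2q .
\]
The unknown index $q$ cancels, and we get $d\le2n+3$, a contradiction.
\end{proof}

\begin{remark}
The Fermat hypersurface contains a line in every degree, so for $n\ge3$ it always has a model satisfying Bott vanishing. The existence of such a model is therefore not invariant under smooth deformation, even for simply connected varieties.
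\end{remark}

\subsection{Divisors in abelian varieties}
The bound in Theorem A cannot be replaced by $s(W)\le0$.

\begin{proposition}
For every $n\ge3$ there is a smooth divisor $Y$ in a simple abelian variety of dimension $n+1$ which is birational to a variety satisfying Bott vanishing.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a very general curve of genus $g=n+1$. Its Jacobian $J$ is simple, with N\'eron--Severi group $\mathbb Z\Theta$. Let $B$ be the quotient of $J$ by a subgroup of order two. As $\Gamma$ is not hyperelliptic, it embeds in $B$.

An ample line bundle on $B$ pulls back to a class $a\Theta$ whose Euler characteristic $a^g$ is even. So $a\ge2$, and its degree on $\Gamma$ is at least $2g$. Let $Y\subset B$ be a smooth ample divisor containing $\Gamma$. Then $\Pic(Y)=\Pic(B)$, so $s(\Gamma)\le(2g-2)/2g<1$, and Theorem B applies.
\end{proof}

Every positive-dimensional subvariety of this $Y$ is of general type by Ueno's theorem \cite{Uen}, and $Y$ is Kobayashi hyperbolic by \cite{Gre}. We also see that a variety satisfying Bott vanishing need not have a surjective Albanese map.

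\section{Closing remarks and questions}

The gap in Theorem C has two sources. Theorem \ref{obstruction} uses only an Euler characteristic, whereas Proposition \ref{secant} uses a degree large enough to make every line bundle nonspecial. In addition, Ein's bound need not be sharp once there are no lines.

\begin{question}
For which $2n\le d\le2n+3$ is a very general hypersurface of degree $d$ in $\PP^{n+1}$ birational to a variety satisfying Bott vanishing?
\end{question}

The boundary class $N$ in Section \ref{sec:obstruction} may be positive on every curve. This is why subvarieties of higher dimension appear there.

\begin{question}
Can the subvariety $W$ in Theorem A always be taken to be a curve, at the cost of a larger constant depending on $n$ and $m$?
\end{question}

Finally, each step of Section \ref{sec:models} requires dimension at least three.

\begin{question}
Is there a surface of general type satisfying Bott vanishing?
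\end{question}

\end{document}
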